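\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\divergence}{div}

\begin{document}
\title[Logarithmic regularity conditions]
{Logarithmic regularity conditions for the Navier-Stokes equation
from local existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Montgomery-Smith's logarithmic improvement of the
Prodi-Serrin conditions. It needs no energy estimate, no Gronwall inequality
and no continuation argument. Its only input is the classical local existence
lemma in $L_q$, which we prove in full. The same lemma yields his estimate of
Foia\c s-Guillop\'e-Temam type without a covering argument, and his condition
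of Beale-Kato-Majda type without probability.
\end{abstract}

\maketitle

\section{Introduction}

We consider velocity fields $u(t)=u(x,t)$, with $x\in\R^3$ and $0\le t\le T$,
governed by the Navier-Stokes equation
$$ \frac{\partial u}{\partial t}=\Delta u-L\divergence(u\otimes u), $$
where $L$ is the Leray projection. Our conventions are those of
Montgomery-Smith \cite{ms}. A \emph{mild solution} starting from $u(s)$ is a
field $v$ satisfying
\begin{equation}\label{mild}
   v(t)=e^{(t-s)\Delta}u(s)-\int_s^t e^{(t-\sigma)\Delta}
   L\divergence(v(\sigma)\otimes v(\sigma))\,d\sigma .
\end{equation}
We call $u$ a \emph{solution} if, for every $s$ such that the mild solution
starting from $u(s)$ exists on an interval $[s,s+\tau)$, the two agree on
$[s,s+\tau)\cap[0,T]$. We shall use this only for mild solutions that are
bounded in some $L_q$ with $q>3$. A field is \emph{regular} if there is an
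exponent $2\le q<\infty$ such that it belongs to $W^{n,q}$ for every $n$.

The Prodi-Serrin conditions \cite{prodi}, \cite{serrin} guarantee regularity
when $\norm{u(t)}_q^p$ is integrable in time, where $\frac2p+\frac3q=1$ and
$q>3$. The first theorem of \cite{ms}, and our main subject, says that one may
divide by a logarithm.

\begin{thm}\label{ps}
Suppose that $3<q<\infty$ and $\frac2p+\frac3q=1$, and let $u$ be a solution
with
$$ \int_0^T\frac{\norm{u(t)}_q^p}{1+\log^+\norm{u(t)}_q}\,dt<\infty . $$
Then $u(t)$ is regular at every $t\in(0,T]$.
\end{thm}

There are two proofs in \cite{ms}. One is an $L_q$ energy estimate, which uses
singular integrals, Sobolev and interpolation inequalities, and a logarithmic
Gronwall argument. The other passes through Theorems~\ref{bkm} and~\ref{fgt}
below. Later, Chan and Vasseur \cite{cv} and Bjorland and Vasseur \cite{bv}
obtained variants by De Giorgi's method. The shortest argument for such a
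variant that we know is the $H^2$ energy estimate of Zhou and Lei \cite{zl},
which Yan \cite{yan} adapted to weak $L_q$. Each of these energy proofs first
establishes an \emph{a priori} bound, and then relies on the local theory to
continue the solution.

The point of this paper is that the local theory is enough by itself. The mild
solution starting at time $s$ lives for a time at least
$\delta\norm{u(s)}_q^{-p}$. So $u(t)$ is smooth unless
\begin{equation}\label{leray}
   \norm{u(s)}_q^p\ge\frac{\delta}{t-s}\qquad(0<s<t),
\end{equation}
and this is incompatible with the hypothesis because
$\int_0^{1/2}d\sigma/(\sigma\log(1/\sigma))$ diverges. Including the local
theory, the proof uses only the inequalities of H\"older and Young and the
contraction principle.

The lower bound \eqref{leray} is Leray's blow-up rate \cite{leray} (see also
Giga \cite{giga}), and we claim no novelty for it. Regularity conditions imposed
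only to the left of a given time, in a similar spirit, were studied by Farwig,
Kozono and Sohr \cite{fks}. We have not found Theorem~\ref{ps} deduced from
\eqref{leray} in the literature, although the deduction is short enough that it
may have been noticed before.

The other two theorems of \cite{ms} come from the same local lemma. The first
is a relative of the Beale-Kato-Majda condition \cite{bkm}. Put
$\Phi_q(\lambda)=\bigl((e^\lambda-1)/(e-1)\bigr)^q$, and let
$\norm f_{\Phi_q}$ be the infimum of those $\lambda>0$ for which
$\int\Phi_q(\abs f/\lambda)\,dx\le1$.

\begin{thm}\label{bkm}
Suppose that $1<q<\infty$ and $3<r<\infty$. Let $u$ be a solution such that
\begin{enumerate}
\item $\int_{T_0}^T\norm{\nabla u(t)}_{\Phi_q}\,dt<\infty$ whenever
$0<T_0<T$, and
\item $q<3$, or else $u(t)\in L_r$ for almost all $t\in[0,T]$.
\end{enumerate}
Then $u(t)$ is regular at every $t\in(0,T]$.
\end{thm}

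When $q<3$ it is understood, as it is implicitly in \cite{ms}, that $u(t)$
vanishes at infinity, so that the Sobolev inequality applies. (Otherwise a
constant flow is a counterexample.)

The proof in \cite{ms} uses the magnetization variable, a stochastic flow and a
Feynman-Kac inequality. We replace these by \eqref{mild} and the inequality
$1+x\le e^x$. The final step is a logarithmic Gronwall argument of the kind
familiar from Brezis and Gallouet \cite{bg} and from \cite{bkm}. For related
conditions obtained from logarithmic interpolation inequalities, see Nakao and
Taniuchi \cite{nt} and Kanamaru \cite{kanamaru}.

The last theorem is a distributional form of the estimates of Foia\c s,
Guillop\'e and Temam \cite{fgt}. Write $A^{n,q}_{T_0,T_1}(\lambda)$ for the set
of $t\in[T_0,T_1]$ at which $\norm{\nabla^nu(t)}_q\ge\lambda$.

\begin{thm}\label{fgt}
Suppose that $3<q_1\le q_2\le\infty$ and that $n\ge0$ is an integer. There are
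$c_1,c_3>0$ such that every solution on $[0,T_2]$ satisfies
$$ \abs{A^{n,q_2}_{T_1+r^2,T_2}(c_1r^{3/q_2-n-1})}
   \le\abs{A^{0,q_1}_{T_1,T_2}(c_3r^{3/q_1-1})} $$
for $0\le T_1\le T_2$ and $0<r<\sqrt{T_2-T_1}$.
\end{thm}

In \cite{ms} the right hand side carries a further constant $c_2$, and the proof
combines the analyticity theorem of Gruji\'c and Kukavica \cite{gk} with a
covering argument. We too use local smoothing, but only need to observe that
the first set lies in a translate of the second.

Throughout, $c$ is a positive constant that may change from line to line, and
that depends only on the exponents and on $n$. A norm is $\infty$ for a field
outside the space in question, and so is any integrand formed from it.

\section{Theorem~\ref{ps}}

The following lemma is classical. Its proof is the fixed point method of Fabes,
Jones and Rivi\`ere \cite{fjr} and Kato \cite{kato}, with the derivatives built
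into the norm. For derivative estimates of this type see also \cite{gs}.

\begin{lemma}\label{local}
Let $3<q\le\infty$ and $\frac2p+\frac3q=1$, and let $n\ge0$ be an integer. There
are $\delta>0$ and $M>1$, depending only on $n$ and $q$, with the following
property. If $u$ is a solution, $0\le s<t\le T$, and
$$ (t-s)\norm{u(s)}_q^p<\delta , $$
then $u$ is a mild solution on $[s,t]$, and
$$ \norm{\partial^\alpha u(t)}_q\le M(t-s)^{-\abs\alpha/2}\norm{u(s)}_q
   \qquad(\abs\alpha\le n). $$
\end{lemma}

\begin{proof}
Let $G_t$ be the heat kernel. The symbol of $L$ is
$\delta_{ij}-\xi_i\xi_j/\abs\xi^2$, and
$e^{-t\abs\xi^2}/\abs\xi^2=\int_t^\infty e^{-\sigma\abs\xi^2}d\sigma$. Hence
$e^{t\Delta}L\divergence$ is convolution with the tensor $K_t$ whose entries are
$$ \delta_{ij}\partial_kG_t
   +\int_t^\infty\partial_i\partial_j\partial_kG_\sigma\,d\sigma . $$
Let $q'$ be the exponent conjugate to $q$. By scaling,
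$\norm{\nabla^mG_t}_{q'}=ct^{-m/2-3/(2q)}$. Since
$\frac12+\frac3{2q}=1-\frac1p$, this gives
\begin{equation}\label{kernel}
   \norm{\partial^\alpha K_t}_{q'}\le c\,t^{-\abs\alpha/2}\,t^{1/p-1}
   \qquad(\abs\alpha\le n).
\end{equation}

Put $a=u(s)$, and take any $\tau>0$ with $\tau\norm a_q^p<\delta$, where $\delta$
is chosen below. Let $X$ be the Banach space of continuous maps
$v\colon(0,\tau)\to W^{n,q}$ for which
$$ \norm v_X=\max_{\abs\alpha\le n}\ \sup_{0<t<\tau}
   t^{\abs\alpha/2}\norm{\partial^\alpha v(t)}_q<\infty , $$
and define
$$ B(v,w)(t)=\int_0^tK_{t-\sigma}*(v\otimes w)(\sigma)\,d\sigma . $$
To differentiate the integrand, put the derivatives on $K_{t-\sigma}$ if
$\sigma\le t/2$, and on $v\otimes w$ if $\sigma>t/2$. In both cases
\eqref{kernel}, the Leibniz rule, H\"older's inequality and Young's inequality
$L_{q'}*L_{q/2}\subset L_q$ give
$$ \norm{\partial^\alpha\bigl(K_{t-\sigma}*(v\otimes w)(\sigma)\bigr)}_q
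   \le c\,t^{-\abs\alpha/2}(t-\sigma)^{1/p-1}\norm v_X\norm w_X . $$
This is integrable in $\sigma$. (It also shows that $B(v,w)$ is continuous, by
dominated convergence after substituting $\sigma=\theta t$.) Thus, for some
$c_0\ge1$ depending only on $n$ and $q$,
$$ \norm{B(v,w)}_X\le c_0\tau^{1/p}\norm v_X\norm w_X,\qquad
   \norm{e^{t\Delta}a}_X\le c_0\norm a_q , $$
the second bound coming from $\norm{\partial^\alpha G_t}_1=ct^{-\abs\alpha/2}$.

Set $M=2c_0$, $\delta=(8c_0^2)^{-p}$ and $R=M\norm a_q$, so that
$c_0\tau^{1/p}R\le\frac14$. Then $v\mapsto e^{t\Delta}a-B(v,v)$ maps the closed
ball of radius $R$ in $X$ into itself, with Lipschitz constant at most
$\frac12$. Its fixed point, translated in time by $s$, is a mild solution on
$[s,s+\tau)$, and so agrees with $u$. The hypothesis allows us to take
$\tau>t-s$, and the bound $\norm v_X\le R$ is then the required estimate.
\end{proof}

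\begin{proof}[Proof of Theorem~\ref{ps}]
Fix $t\in(0,T]$ and $n\ge0$, and take $\delta$ from Lemma~\ref{local}. The
function $x^p/(1+\log^+x)$ is increasing, because $p>1$. So if \eqref{leray}
held, we would have
$$ \int_0^t\frac{\norm{u(s)}_q^p}{1+\log^+\norm{u(s)}_q}\,ds
   \ge\int_0^t\frac{\delta\,d\sigma}
   {\sigma\bigl(1+\frac1p\log^+(\delta/\sigma)\bigr)}=\infty . $$
Hence $(t-s)\norm{u(s)}_q^p<\delta$ for some $s\in(0,t)$, and the lemma gives
$u(t)\in W^{n,q}$.
\end{proof}

\begin{rem}
It is pointed out in \cite{ms} that $1+\log^+x$ may be replaced by any positive
increasing $\Theta(x)$ with $\int_1^\infty dx/(x\Theta(x))=\infty$. This also
follows from the lemma, even though $x^p/\Theta(x)$ need not be monotone.

Choose $T_0\in(0,T)$, as small as we like, with $u(T_0)\in L_q$. By the lemma it
is enough to show that $\norm{u(t)}_q$ is bounded on $[T_0,T]$. Suppose it is
not, and take $\delta$ and $M$ for $n=0$. For $\lambda>\norm{u(T_0)}_q$, let
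$t_\lambda$ be the infimum of the $t\ge T_0$ with $\norm{u(t)}_q>M\lambda$. If
$T_0\le s\le t_\lambda$ and $\norm{u(s)}_q\le\lambda$, then the lemma gives
$t_\lambda\ge s+\delta\lambda^{-p}$. Therefore the interval
$(t_\lambda-\delta\lambda^{-p},t_\lambda)$ lies in $[T_0,T]$, and on it
$\lambda<\norm{u}_q\le M\lambda$. It contributes at least
$\delta/\Theta(M\lambda)$ to $\int\norm u_q^p/\Theta(\norm u_q)\,dt$. The
intervals with $\lambda=M^k$ are disjoint, and $\sum_k1/\Theta(M^k)=\infty$, a
contradiction.
\end{rem}

\section{A Priori Estimates}

\begin{proof}[Proof of Theorem~\ref{fgt}]
Take $p$ and $\delta$ from Lemma~\ref{local}, with exponent $q_1$ and $n+1$
derivatives, and put $c_3=\delta^{1/p}$. Suppose that $t\in[T_1+r^2,T_2]$ and
$$ \norm{u(t-r^2)}_{q_1}<c_3r^{3/q_1-1}=(\delta/r^2)^{1/p} . $$
Then the lemma applies with $s=t-r^2$. Together with the Sobolev embedding
$W^{1,q_1}\subset L_{q_2}$, rescaled to length $r$, it gives
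\begin{align*}
   \norm{\nabla^nu(t)}_{q_2}
   &\le c\,r^{3/q_2-3/q_1}
   \bigl(\norm{\nabla^nu(t)}_{q_1}+r\norm{\nabla^{n+1}u(t)}_{q_1}\bigr)\\
   &<c_1r^{3/q_2-n-1}
\end{align*}
for a suitable constant $c_1$. Taking the contrapositive,
$$ A^{n,q_2}_{T_1+r^2,T_2}(c_1r^{3/q_2-n-1})
   \subset r^2+A^{0,q_1}_{T_1,T_2}(c_3r^{3/q_1-1}) , $$
and Lebesgue measure is translation invariant.
\end{proof}

\section{Theorem~\ref{bkm}}

Besides Lemma~\ref{local} and the Sobolev inequalities, we use here that $L$ is
bounded on $L_r$ for $1<r<\infty$ (see \cite{stein}). The Orlicz norm enters
through the following estimate.

\begin{lemma}\label{product}
If $3<r\le q<\infty$ and $\Lambda\ge0$, then
$$ \bigl\lVert\abs v\,\abs f\bigr\rVert_r\le\norm f_{\Phi_q}
   \bigl(\Lambda\norm v_r+ce^{-\Lambda}\norm v_{W^{1,r}}\bigr). $$
\end{lemma}

\begin{proof}
We may suppose that $\norm f_{\Phi_q}=1$, so that
$\norm{e^{\abs f}-1}_q\le e-1$. From $x\le e^x-1$ with $x=\abs f-\Lambda$ we get
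$$ \abs f\le\Lambda+e^{-\Lambda}(e^{\abs f}-1). $$
Multiply by $\abs v$, and apply H\"older's inequality with
$\frac1r=\frac1q+\frac1m$ to the last term. Since $r>3$ and $r\le m\le\infty$,
we have $\norm v_m\le c\norm v_{W^{1,r}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bkm}]
We begin by adjusting the exponents, as in \cite{ms}. For $\theta\ge1$ we have
$(e^{x/\theta}-1)^\theta\le e^x-1$, and hence
$\norm f_{\Phi_{\theta q}}\le\theta\norm f_{\Phi_q}$. So hypothesis (1) survives
an increase of $q$. If $q<3$, we increase it to lie in $(3/2,3)$. Then
$\norm f_q\le(e-1)\norm f_{\Phi_q}$ and the Sobolev inequality show that
$u(t)\in L_{3q/(3-q)}$ for almost all $t$, where $3q/(3-q)>3$. In every case,
therefore, we may assume that $u(t)\in L_r$ for almost all $t$ and, after
increasing $q$ again, that $q\ge r$.

Take $p$ and $\delta$ from Lemma~\ref{local}, with exponent $r$ and $n=1$.
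Choose $T_0\in(0,T)$, as small as we like, with $u(T_0)\in L_r$. Let $T^*$ be
the supremum of the $t\le T$ such that $\norm u_r$ is bounded on $[T_0,t]$. The
lemma shows that $T^*>T_0$. It is enough to bound $\norm u_r$ on $[T_0,T^*)$.
Indeed the lemma, applied just before $T^*$, then forces $T^*=T$, and applied
for each $n$ it shows that $u(t)$ is regular for $T_0<t\le T$.

Fix $T_1\in(T_0,T^*)$, and choose $N_0\ge e$ so large that $\norm u_r\le N_0$ on
$[T_0,T_1]$ and $\delta N_0^{-p}\le T_1-T_0$. On any compact subinterval of
$[T_1,T^*)$, Lemma~\ref{local} shows that $u$ is bounded in $W^{1,r}$, and that
it satisfies \eqref{mild} over all sufficiently short time steps. Take $L_r$
norms in \eqref{mild} and add over the steps. Since the heat semigroup is a
contraction on $L_r$, and $L$ is bounded there, we obtain
$$ \norm{u(t)}_r\le N(t):=N_0+c\int_{T_1}^t
   \bigl\lVert\abs{u}\,\abs{\nabla u}\bigr\rVert_r\,ds
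   \qquad(T_1\le t<T^*). $$
The function $N$ is finite, non-decreasing and locally absolutely continuous.

Given $t\in[T_1,T^*)$, put $s=t-\frac12\delta N(t)^{-p}$. Then $s\ge T_0$ and
$\norm{u(s)}_r\le N(t)$, so Lemma~\ref{local} gives
$$ \norm{u(t)}_{W^{1,r}}\le cN(t)^{1+p/2} . $$
Now Lemma~\ref{product}, with $v=u(t)$, $f=\nabla u(t)$ and
$\Lambda=\frac p2\log N(t)$, yields
$$ N'(t)\le c\norm{\nabla u(t)}_{\Phi_q}N(t)\log N(t) $$
for almost every $t$. Consequently
$$ \log\log N(t)\le\log\log N_0
   +c\int_{T_1}^T\norm{\nabla u(s)}_{\Phi_q}\,ds , $$
which is the bound we needed.
\end{proof}

\end{document}
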